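# HOLOMORPHIC CHAINS, STABILITY AND THE FIBRES OF THE VORTEX MOMENT MAP

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the fibres of the moment map which defines the vortex equations for holomorphic chains, and more generally for twisted quiver bundles, over a compact Kähler or Gauduchon manifold. The real parameters of the equations are replaced by an arbitrary smooth Hermitian endomorphism $T$. We first prove a Hitchin–Kobayashi correspondence for filtrations with variable weights. We then show that the $T$-stable objects admit a strong deformation retraction, along the complex gauge orbits and continuous in $T$, onto the solutions among them. Thus the solutions on a stable object have the homotopy type of the gauge group, and the moment map is a fibration over the stable range. The main tool is a rapidly oscillating gauge transformation which puts the eigenspaces of $T$ in general position with respect to all subobjects at once.

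## Introduction

A holomorphic chain on a compact Kähler manifold $X$ consists of holomorphic bundles $E_0,\dots,E_l$ and morphisms $\phi_k:E_k\to E_{k-1}$. Álvarez-Cónsul and García-Prada [2] obtained these objects by dimensional reduction from $X\times\mathbb P^1$. They proved that a chain has metrics satisfying
$$i\Lambda F_k+\phi_{k+1}\phi_{k+1}^*-\phi_k^*\phi_k=\tau_k\,\mathrm{id},\qquad \tau_k\in\mathbb R,$$
if and only if it is $\tau$-polystable. (We absorb constant factors in the morphisms.)

Fix the underlying Hermitian bundles. The left-hand side is then a moment map $m:\mathcal N\to\mathcal H$, from the space of chains to the space of tuples $T=(T_k)$ of smooth Hermitian endomorphisms. The correspondence describes the fibre of $m$ over a constant central point. Existence says which orbits of the complex gauge group $\mathcal G^c$ meet this fibre, and uniqueness says that a stable orbit retracts onto its intersection with it.

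Our purpose is to prove both statements over an arbitrary $T\in\mathcal H$, and to describe how the fibres fit together. Call a chain $E$ *$T$-stable* if $\deg E=\int\operatorname{tr}T$ and every proper saturated subchain $S$ satisfies
$$\deg S<\sum_k\int_X\big(\text{sum of the }\operatorname{rk}S_k\text{ largest eigenvalues of }T_k\big).$$
For $T=\tau$ this is the usual condition. Let $\mathcal S\subset\mathcal N\times\mathcal H$ be the set of pairs $(E,T)$ with $E$ $T$-stable. All these spaces have the $C^\infty$ topology.

**Main Theorem.** *There is a continuous map $G:\mathcal S\times[0,1]\to\mathcal G^c$ such that*

1. $G(E,T,0)=1$;
2. *$G(E,T,t)=1$ for all $t$ whenever $m(E)=T$;*
3. $m\big(G(E,T,1)\cdot E\big)=T$.

*This holds for twisted quiver bundles over any compact Gauduchon manifold.*

The eigenvalues of $T$ may cross in any way, and $E$ may be decomposable. Section 4 contains the following consequences and complements.

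- If $E$ is $T$-stable, the set $\{g: m(gE)=T\}$ is a strong deformation retract of $\mathcal G^c$. The map $g\mapsto m(gE)$ is a Hurewicz fibration over the set of such $T$.
- If every $T$-semistable object is $T$-stable, the whole fibre $m^{-1}(T)$ is a strong deformation retract of the stable locus. On a Riemann surface this gives the homotopy type of the space of unitary connections with a generic prescribed curvature form.
- An irreducible metric is a $C^1$ limit of solution metrics exactly when its moment map is pointwise majorized by $T$.

Stability cannot be replaced by polystability in the Main Theorem (Remark 4.2).

At central values, the theorem of [2] was extended to twisted quiver bundles in [3], and to non-Kähler bases by Lübke and Teleman [16] and Hu and Huang [12]. Mundet i Riera [17] treated smooth sections of general Kähler fibrations. Retractions onto a central fibre go back to Kirwan [13] in finite dimensions, and to Daskalopoulos [8] and Råde [18] for bundles on curves. The finite-dimensional analogue of our theorem is false: for $U(2)$ acting on $\mathbb P^1$, a nonempty fibre is a point while the complex orbit is $\mathbb P^1$.

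The necessity of the eigenvalue inequalities for bundles is due to Atiyah and Bott [4]. Bradlow [6] and Li, Zhang and Zhang [14] constructed metrics whose mean curvature approximates the Harder–Narasimhan type. Wang, Yang and Yau [21], and with Fan [9], solve a different problem: they prescribe the Hermitian form $h(i\Lambda F_h\,\cdot,\cdot)$ under positivity hypotheses, which determines $h$. None of these works describes the non-central fibres of $m$.

The paper is organized as follows. Section 1 sets up the equations and the basic estimates. Section 2 applies the shifting trick of symplectic geometry, regarding $T$ as a weighted filtration, and solves the resulting equation by the methods of Uhlenbeck and Yau [20] and Simpson [19]. Section 3 proves the Main Theorem. The oscillations used there are in the spirit of the Nash–Kuiper construction and convex integration [11], and the treatment of reducible solutions adapts the second-order open mapping argument of control theory [1, Ch. 20]. Section 4 gives the applications.

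## 1. Quiver bundles and the vortex equations

### 1.1. The moment map

Let $X$ be a compact connected complex manifold of dimension $n\ge1$, with a Hermitian form $\omega$ such that $\partial\bar\partial\omega^{n-1}=0$. Integrals are taken against $\omega^n/n!$. The operator $P=i\Lambda\bar\partial\partial$ satisfies $\int Pf=0$. The degree of a bundle is $\int\operatorname{tr}i\Lambda F$, and that of a sheaf is the degree of its determinant.

Fix a finite quiver. For each vertex $v$ fix a number $\sigma_v>0$ and a smooth Hermitian bundle $V_v$, with $V=\bigoplus V_v\neq0$. For each arrow $a$ fix a Hermitian holomorphic bundle $M_a$. A *quiver bundle* $E\in\mathcal N$ consists of holomorphic structures $E_v$ on the $V_v$ and holomorphic maps $\phi_a:M_a\otimes E_{ta}\to E_{ha}$. Chains correspond to a linear quiver with $\sigma_v=1$ and trivial $M_a$.

An endomorphism of $V$ is *graded* if it preserves each $V_v$. Let $\mathcal G^c$ be the group of smooth graded automorphisms, and $\mathcal H$ the space of smooth graded Hermitian endomorphisms. Put $\langle\xi,\zeta\rangle=\operatorname{Re}\operatorname{tr}\xi\zeta^*$ and $\sigma=\bigoplus\sigma_v\mathrm{id}$. In local unitary frames of the $M_a$, the arrows become a list of endomorphisms $\phi_\alpha$ of $V$. Set
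$$m(E)=\sigma\, i\Lambda F_E+\sum_\alpha[\phi_\alpha,\phi_\alpha^*]\in\mathcal H .$$
The group acts by $gE=(g\bar\partial g^{-1},g\phi g^{-1})$, and $m(uE)=u\,m(E)u^{-1}$ for unitary $u$.

For $\xi\in\mathcal H$ put $D\xi=D_E\xi=(\sigma^{1/2}\bar\partial\xi,([\phi_\alpha,\xi])_\alpha)$, where $(0,1)$-forms have norm $|\beta|^2=-i\Lambda\operatorname{tr}\beta\wedge\beta^*$. If $D\xi=0$, then $\xi$ is parallel and commutes with $m(E)$, and its eigenbundles split $E$ orthogonally. We call $E$ *irreducible* if the only such $\xi$ are the constant scalars. In that case Rellich's theorem gives
$$\|\xi\|_{W^{1,2}}\le C\|D\xi\|_2\qquad\text{when }\textstyle\int\operatorname{tr}\xi=0.\tag{1.1}$$

The derivative of $m(e^{t\xi}E)$ at $t=0$ is
$$L_E\xi=\sigma\, i\Lambda(\bar\partial\partial-\partial\bar\partial)\xi+\sum_\alpha\big([[\xi,\phi_\alpha],\phi_\alpha^*]+[\phi_\alpha,[\xi,\phi_\alpha]^*]\big).$$
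The Leibniz rule and the identity $\operatorname{tr}\xi[F,\xi]=0$ give, for $\xi,\zeta\in\mathcal H$,
$$\langle L_E\xi,\xi\rangle=P\langle\sigma\xi,\xi\rangle+2|D\xi|^2,\qquad \int\langle L_E\xi,\zeta\rangle=0\ \text{ if }D\zeta=0.\tag{1.2}$$
Since $D_{e^{ts}E}\,s=e^{ts}(D_Es)e^{-ts}$, integration in $t$ yields
$$\langle m(e^sE)-m(E),s\rangle=P\langle\sigma s,s\rangle+2\int_0^1|e^{ts}(Ds)e^{-ts}|^2dt.\tag{1.3}$$

Fix $q>2n$, so that $W^{2,q}$ embeds compactly in $C^1$. By density, the first identity in (1.2) and the identity (1.3) hold for $W^{2,q}$ sections and for $W^{2,q}$ gauge transforms of $E$. Let $B^2$ and $B^0$ be the $W^{2,q}$ and $L^q$ completions of $\{\xi\in\mathcal H:\int\operatorname{tr}\xi=0\}$. The operator $L_E:B^2\to B^0$ has index zero, since it differs from $\sigma$ times a connection Laplacian by compact terms. The same holds for these gauge transforms of $E$.

### 1.2. Stability

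A *subobject* $S$ of $E$ is a family of saturated subsheaves $S_v\subset E_v$ preserved by the arrows. It is *proper* if $S\ne0,E$. Put $\deg S=\sum\sigma_v\deg S_v$, and
$$\kappa_T(S)=\sum_v\int\big(\text{sum of the }\operatorname{rk}S_v\text{ largest eigenvalues of }T_v\big).$$

**Definition 1.1.** $E$ is *$T$-stable* if $\deg E=\int\operatorname{tr}T$ and $\deg S<\kappa_T(S)$ for all proper $S$. It is *$T$-semistable* if the same holds with $\le$.

Both conditions are invariant under the action of $\mathcal G^c$ on $E$, with $T$ fixed.

We use two standard results ([20], [19]; see [15], [7] for Gauduchon metrics). First, the orthogonal projection $\pi$ onto a subobject $S$ is of class $W^{1,2}$, satisfies $(1-\pi)D\pi=0$, and obeys the Chern–Weil formula
$$\deg S=\int\langle m(E),\pi\rangle-\|D\pi\|_2^2.\tag{1.4}$$
Second, by the regularity theorem of Uhlenbeck and Yau, every graded $W^{1,2}$ orthogonal projection with $(1-\pi)D\pi=0$ comes from a subobject. These are the usual statements at each vertex, combined with the identity $\operatorname{tr}\pi[\phi_\alpha,\phi_\alpha^*]=|[\phi_\alpha,\pi]|^2$, valid when $(1-\pi)\phi_\alpha\pi=0$.

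**Proposition 1.2.** *If $m(E)=T$, then $E$ is $T$-semistable. It is an orthogonal sum of quiver bundles on $T$-invariant subbundles, each stable for the restriction of $T$.*

*Proof.* Ky Fan's inequality gives $\int\langle T,\pi\rangle\le\kappa_T(S)$. So (1.4) gives semistability, and stability if $E$ is irreducible. In general, split $E$ into irreducible summands. ∎

### 1.3. Estimates

The following estimates are of a familiar kind (compare [5], [19]).

**Lemma 1.3.** *Fix $E$, and let $s\in B^2$.*

(a) *If $\langle m(e^sE),s\rangle\le C_0|s|$, then $\|s\|_\infty\le C(1+\|s\|_2)$, where $C$ depends only on $E$ and $C_0$.*

(b) *Bounds on $\|s\|_\infty$ and $\|m(e^sE)\|_\infty$ give a bound on $\|s\|_{W^{2,q}}$.*

*Proof.* (a) By (1.3), $f=1+\langle\sigma s,s\rangle$ satisfies $Pf\le Cf$. The local maximum principle [10, Theorem 9.20] gives $\sup f\le C\int f$.

(b) Put $h=e^{2s}$. The hypotheses bound $h$, $h^{-1}$ and $i\Lambda\bar\partial(h^{-1}\partial h)$. By the $L^q$ estimate it suffices to bound $\nabla h$.

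If this fails along a sequence, rescale coordinates at the maximum points of $|\nabla h|$ so that the maximum becomes $1$. Interior estimates give a $C^1_{\rm loc}$ limit $h$ on $\mathbb C^n$. It is nonconstant, $h^{\pm1}$ are bounded, and $\sum_a\partial_{\bar a}(h^{-1}\partial_ah)=0$. Hence
$$\sum_a\partial_a\partial_{\bar a}h=\sum_a(\partial_{\bar a}h)h^{-1}\partial_ah\ge0,\qquad \sum_a\partial_a\partial_{\bar a}h^{-1}=\sum_ah^{-1}(\partial_ah)h^{-1}(\partial_{\bar a}h)h^{-1}\ge0 .$$
The averages of a bounded subharmonic function over large balls tend to its supremum. So the averages of $h$ tend to a matrix $H$ with $h\le H$, and the averages of $|h-H|$ tend to zero. The averages of $h^{-1}$ therefore tend to $H^{-1}$, which gives $h^{-1}\le H^{-1}$. Thus $h=H$, a contradiction. ∎

We shall also use elliptic bootstrapping in the following form. If $s\in W^{2,q}$ solves $m(e^sE)=R(s)$, with $R$ a smooth fibre-preserving map, then $s$ is smooth. If $E$ and $R$ converge smoothly and such solutions converge in $W^{2,q}$, then they converge smoothly.

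## 2. Hitchin–Kobayashi correspondence for weighted filtrations

### 2.1. Hermitian endomorphisms as weighted flags

Let $T$ be a Hermitian matrix with eigenvalues $\nu_1\le\dots\le\nu_r$. Choose a corresponding orthonormal eigenbasis, let $F_j$ be the span of its first $j$ vectors, and put $\alpha_j=\nu_{j+1}-\nu_j$. Write $\pi_W$ for the orthogonal projection onto a subspace $W$. For invertible $g$ define
$$g\star T=\nu_r-\sum_{j<r}\alpha_j\pi_{gF_j},\qquad w(T,W)=\nu_r\dim W-\sum_{j<r}\alpha_j\dim(W\cap F_j).$$
Neither depends on the eigenbasis. The operation $\star$ is a group action which preserves the spectrum and extends unitary conjugation. It is smooth in $g$, with derivatives jointly continuous in $(g,T)$, and $w$ is lower semicontinuous. These continuity statements follow by passing to convergent subsequences of eigenbases.

For graded objects we apply the definitions at each vertex and add the numbers $w$.

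**Lemma 2.1.**

(a) *$\frac{d}{dt}\big|_{0}\,e^{t\xi}\star T=-|\operatorname{ad}T|\,\xi$ for Hermitian $\xi$. In particular, $\langle e^{t\xi}\star T,\xi\rangle$ is nonincreasing in $t$.*

(b) *$\langle T,\pi_W\rangle\le w(T,W)=w(g\star T,gW)$, with equality if $\pi_W$ commutes with $T$.*

(c) *If $W\cap F_{r-\dim W}=0$, then $w(T,W)$ is the sum of the $\dim W$ largest eigenvalues of $T$.*

(d) *Let $\zeta$ be Hermitian with distinct eigenvalues $b_1<\dots<b_l$, and let $W_k$ be the sum of its first $k$ eigenspaces. Then*
$$\lim_{t\to\infty}\langle e^{t\zeta}\star T,\zeta\rangle=b_l\operatorname{tr}T-\sum_{k<l}(b_{k+1}-b_k)\,w(T,W_k).$$

*Proof.* The derivative of $\pi_{e^{t\xi}F}$ at $0$ is $(1-\pi_F)\xi\pi_F+\pi_F\xi(1-\pi_F)$. Summing over the $F_j$ gives the entries $-|\nu_a-\nu_b|\xi_{ab}$, which is (a).

Part (b) follows from $\operatorname{tr}\pi_W\pi_F\ge\dim(W\cap F)$, with equality for commuting projections. In (c) one has $\dim(W\cap F_j)=\max(0,j+\dim W-r)$ for all $j$.

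For (d), choose a basis of $F$ adapted to the subspaces $F\cap W_k$. It shows that $e^{t\zeta}F$ converges to a $\zeta$-invariant subspace meeting each $W_k$ in dimension $\dim(F\cap W_k)$. Now use $\zeta=b_l-\sum(b_{k+1}-b_k)\pi_{W_k}$. ∎

### 2.2. The correspondence

We consider the equation
$$m(e^sE)=e^s\star T.\tag{2.1}$$
For holomorphic flags with constant weights this is the equation for filtrations studied in [2]. For smooth flags with constant weights it belongs to the setting of [17]. Here the weights vary and the flags may jump, so we give a proof.

**Definition 2.2.** The pair $(E,T)$ is *flag-stable* if $\deg E=\int\operatorname{tr}T$ and $\deg S<\int w(T,S)$ for every proper subobject $S$.

**Theorem 2.3.** *If $(E,T)$ is flag-stable, then (2.1) has a unique solution $s\in B^2$. At this solution, the derivative of $s\mapsto m(e^sE)-e^s\star T$ is an isomorphism $B^2\to B^0$.*

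*Proof. Step 1: a perturbed equation.* For $\epsilon\ge0$ put
$$\Psi(g)=m(gE)-g\star T+\tfrac\epsilon2\log gg^*.$$
Then $\Psi(ug)=u\Psi(g)u^{-1}$ for unitary $u$. So at a zero $g=e^s$, the derivative in a direction $\dot s$ depends only on the Hermitian part of $\dot gg^{-1}$, which is $\xi=\frac{\sinh\operatorname{ad}s}{\operatorname{ad}s}\dot s$. The map $\dot s\mapsto\xi$ is an automorphism of $B^2$, and the derivative equals
$$A\xi=L_{e^sE}\,\xi+|\operatorname{ad}(e^s\star T)|\,\xi+\epsilon(\operatorname{ad}s)\coth(\operatorname{ad}s)\,\xi .$$
This operator has index zero, and
$$\int\langle A\xi,\xi\rangle\ge2\|D_{e^sE}\xi\|_2^2+\epsilon\|\xi\|_2^2.\tag{2.2}$$

Fix $\epsilon>0$ and replace $T$ by $(1-t)m(E)+tT$, for $t\in[0,1]$. At $t=0$ the equation $\Psi(e^s)=0$ has the solution $s=0$. Solvability is open in $t$ by (2.2). Integrating (1.3) gives $\epsilon\|s\|_2^2\le C\|s\|_1$, so Lemma 1.3 bounds $s$ in $W^{2,q}$. The equation is linear in second derivatives and passes to weak limits, so solvability is also closed. We obtain a solution $s_\epsilon$ at $t=1$.

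*Step 2: the limit $\epsilon\to0$.* If $\|s_\epsilon\|_2$ stays bounded along a sequence, Lemma 1.3 gives a solution of (2.1). Suppose instead that $\ell_j=\|s_{\epsilon_j}\|_2\to\infty$. By Lemma 1.3(a), the sections $\zeta_j=s_{\epsilon_j}/\ell_j$ are uniformly bounded. By (1.3) and Lemma 2.1(a), for $0<R\le \ell_j$,
$$\int\langle m(E),\zeta_j\rangle+2\int_X\!\int_0^R|e^{t\zeta_j}(D\zeta_j)e^{-t\zeta_j}|^2dt\le\int\langle e^{R\zeta_j}\star T,\zeta_j\rangle .$$
Thus a subsequence converges, weakly in $W^{1,2}$ and almost everywhere, to some $\zeta$ with $\|\zeta\|_2=1$ and $\int\operatorname{tr}\zeta=0$. Using weak lower semicontinuity and then letting $R\to\infty$, we get
$$\int\langle m(E),\zeta\rangle+2\int_X\!\int_0^\infty|e^{t\zeta}(D\zeta)e^{-t\zeta}|^2dt\le\int\lim_{R\to\infty}\langle e^{R\zeta}\star T,\zeta\rangle<\infty .\tag{2.3}$$

Work pointwise in a graded eigenbasis of $\zeta$, with eigenvalues $\lambda_a$. Finiteness forces $(D\zeta)_{ab}=0$ whenever $\lambda_a\ge\lambda_b$. Hence $\bar\partial\operatorname{tr}(\zeta^k|_{V_v})=0$ for all $k$ and $v$. These functions are real, so the eigenvalues of $\zeta$ are constants $b_1<\dots<b_l$, and $l\ge2$.

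Let $\pi_k$ be the projection onto the first $k$ eigenspaces. It is a polynomial in $\zeta$. The entry $(D\pi_k)_{ab}$ equals $(D\zeta)_{ab}/(\lambda_a-\lambda_b)$ if $\lambda_a\le b_k<\lambda_b$, and vanishes otherwise. So $(1-\pi_k)D\pi_k=0$, and for $k<l$ the projection $\pi_k$ defines a proper subobject $S_k$. Moreover
$$2\int_0^\infty|e^{t\zeta}(D\zeta)e^{-t\zeta}|^2dt=\sum_{\lambda_a<\lambda_b}\frac{|(D\zeta)_{ab}|^2}{\lambda_b-\lambda_a}=\sum_{k<l}(b_{k+1}-b_k)|D\pi_k|^2 .$$
By (1.4) and Lemma 2.1(d), inequality (2.3) becomes
$$\sum_{k<l}(b_{k+1}-b_k)\Big(\int w(T,S_k)-\deg S_k\Big)\le0 .$$
This contradicts flag-stability, so a solution $s$ exists.

*Step 3: nondegeneracy and uniqueness.* Put $E'=e^sE$ and $T'=e^s\star T=m(E')$. Suppose that $\pi\neq0,1$ is a graded orthogonal projection with $D_{E'}\pi=0$. Then $e^{-s}\pi e^s$ is a holomorphic idempotent of $E$. Its image $S$ satisfies $\deg S=\int\langle T',\pi\rangle=\int w(T,S)$ by Lemma 2.1(b), which is impossible. So $E'$ is irreducible, and $A$ is invertible at $\epsilon=0$ by (2.2).

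If $s'$ is another solution, write $e^{s'}e^{-s}=ue^\xi$ with $u$ unitary and $\xi\in B^2$. Then $m(e^\xi E')=e^\xi\star T'$, and $\langle e^\xi\star T'-T',\xi\rangle\le0$. Integrating (1.3) for $E'$ gives $D_{E'}\xi=0$. Hence $\xi=0$ and $s'=s$. ∎

## 3. Retraction of the stable locus

Three obstacles separate Theorem 2.3 from the Main Theorem. A stable pair need not be flag-stable. The map $T\mapsto g\star T$ is not smooth where eigenvalues cross. Finally, the linearized equation degenerates at reducible solutions. We treat them in this order. Fix a Morse function $f$ on $X$.

### 3.1. General position

Choose smooth graded skew-Hermitian endomorphisms $y_1,\dots,y_d$ which span the space of such endomorphisms at every point. For $\theta\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and real $N\ge1$, put
$$y(\theta)=\sum_k\sin\theta_k\;y_k,\qquad \eta_N=y(Nf,N^2f,\dots,N^df).$$

**Lemma 3.1.** *Let $(E_j,T_j)\to(E,T)$ in $\mathcal S$, let $\delta_j\to\delta$ in $[0,1]$, and let $N_j\to\infty$. If $\delta=0$, assume that $E$ is irreducible and $m(E)=T$. Put $T_j'=e^{\delta_j\eta_{N_j}}T_je^{-\delta_j\eta_{N_j}}$. Then $(E_j,T'_j)$ is flag-stable for large $j$.*

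*Proof.* Otherwise, along a subsequence, there are proper subobjects $S_j\subset E_j$ of fixed ranks with $\deg S_j\ge\int w(T'_j,S_j)$. By (1.4) their projections $\pi_j$ are bounded in $W^{1,2}$. We may assume that they converge, weakly and almost everywhere, to a projection $\pi$. It defines a subobject $S\subset E$ of the same ranks, and (1.4) gives
$$\deg S\ge\limsup\deg S_j\ge\liminf\int w(T_j',S_j).\tag{3.1}$$

If $\delta=0$, then $T'_j\to T$ uniformly. By Lemma 2.1(b), $\deg S\ge\int\langle T,\pi\rangle=\deg S+\|D\pi\|_2^2$. This contradicts irreducibility.

Let $\delta>0$. For $a\in L^1(X)$, the push-forward of $a\,\omega^n$ by $f$ is absolutely continuous. By the Riemann–Lebesgue lemma,
$$\int a\,e^{i(k_1N+\dots+k_dN^d)f}\longrightarrow0\quad(N\to\infty),\qquad 0\ne k\in\mathbb Z^d .$$
Push the volume measure forward by
$$z\mapsto\big(z,T_j(z),\pi_j(z),\delta_j,(N_j^kf(z))_{k\le d}\big).$$
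Testing against continuous functions of the first four variables times characters of $\mathbb T^d$, we see that these measures converge weakly. The limit is the push-forward of the product of volume and normalized Haar measure by $(z,\theta)\mapsto(z,T(z),\pi(z),\delta,\theta)$. Since $w$ is lower semicontinuous and bounded on the relevant compact set,
$$\liminf\int w(T'_j,S_j)\ge\int_X\int_{\mathbb T^d}w\big(e^{\delta y(\theta)}Te^{-\delta y(\theta)},S\big)\,d\theta .\tag{3.2}$$

Fix $z$. For $u$ in the connected group $\prod_vU(V_{v,z})$, the hypothesis of Lemma 2.1(c) for $uTu^{-1}$, at all vertices, is the nonvanishing of a real-analytic function of $u$. This function is not identically zero. The map $\theta\mapsto e^{\delta y(\theta)(z)}$ is real-analytic, and its image contains a neighbourhood of $1$. So the hypothesis holds for almost every $\theta$.

The right side of (3.2) therefore equals $\kappa_T(S)$, and (3.1) contradicts $T$-stability. ∎

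### 3.2. Smoothing the action

Let $T,s$ be Hermitian matrices and $\epsilon>0$. Let $u_\epsilon(T,s)$ be the value at $t=1$ of the solution of
$$\dot uu^{-1}=\tanh\!\big(\epsilon^{-1}\operatorname{ad}(uTu^{-1})\big)\,s,\qquad u(0)=1 .$$
The right side is skew-Hermitian, so $u_\epsilon$ is unitary. It is smooth in $(\epsilon,T,s)$, and $u_\epsilon(T,0)=1$. The construction commutes with unitary conjugation, so it applies fibrewise on each $V_v$. Put
$$R_\epsilon(T,s)=u_\epsilon Tu_\epsilon^{-1},\qquad R_0(T,s)=e^s\star T .$$

**Lemma 3.2.** *$R_\epsilon(T,s)$ and its derivative in $s$ are jointly continuous in $(\epsilon,T,s)$ for $\epsilon\ge0$.*

*Proof.* Write $T=U_0\nu U_0^{-1}$ with $U_0$ unitary and $\nu$ diagonal. Then $U=uU_0$ satisfies
$$\dot U=U\big(c\circ(U^{-1}sU)\big),\qquad c_{ab}=\tanh\frac{\nu_a-\nu_b}\epsilon,$$
where $\circ$ is the entrywise product. If $c$ is allowed to be any real antisymmetric matrix, $U(1)\nu U(1)^{-1}$ is a smooth function of $(U_0,\nu,c,s)$.

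Suppose that $c_{ab}(\nu_a-\nu_b)=|\nu_a-\nu_b|$ for all $a,b$. Then $T(t)=U\nu U^{-1}$ solves $\dot T=-|\operatorname{ad}T|s$. This vector field is smooth on the conjugacy class, so $T(1)=e^s\star T$ by Lemma 2.1(a).

Given a convergent sequence $(\epsilon_j,T_j,s_j)$ with $\epsilon_j\to0$, pass to a subsequence on which $U_0$, $\nu$ and $c$ converge, taking $c_{ab}=\operatorname{sign}(\nu_a-\nu_b)$ when $\epsilon_j=0$. The limit satisfies the displayed condition on $c$, and the lemma follows. ∎

**Proposition 3.3.** *Let $p\mapsto(E_p,T_p)$ be a continuous map from a metric space $Y$ to $\mathcal S$. Let $Y_0\subset Y$ be a closed set on which $E_p$ is irreducible and $m(E_p)=T_p$. Then there is a continuous family $g_{p,t}\in\mathcal G^c$, $t\in[0,1]$, equal to $1$ if $t=0$ or $p\in Y_0$, with $m(g_{p,1}E_p)=T_p$ for all $p$.*

*Proof.* Put $\delta(p)=\min(1,\operatorname{dist}(p,Y_0))$, with $\delta=1$ if $Y_0$ is empty. By Lemma 3.1, each point of $Y$ has a neighbourhood and a number $N_0$ such that $(E_p,e^{\delta(p)\eta_N}T_pe^{-\delta(p)\eta_N})$ is flag-stable there for all $N\ge N_0$. A partition of unity gives a continuous function $N(p)$ which works everywhere. Write $\eta_p=\delta(p)\eta_{N(p)}$ and $T'_p=e^{\eta_p}T_pe^{-\eta_p}$.

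Consider the equation
$$m(e^sE_p)=R_\epsilon(T'_p,s),\qquad s\in B^2 .$$
For $\epsilon=0$ it has a unique solution $s_p$, which is nondegenerate, by Theorem 2.3. By Lemma 3.2, the implicit function theorem applies with continuous parameters $(p,\epsilon)$. Together with uniqueness, it shows that $s_p$ is continuous in $p$.

It also gives local continuous extensions $s_{p,\epsilon}$, unique as germs along $Y\times\{0\}$. By paracompactness they patch on a neighbourhood of $Y\times\{0\}$ in $Y\times[0,1]$. For $p\in Y_0$, the section $s=0$ is a solution for every $\epsilon$. So after shrinking the neighbourhood we have $s_{p,\epsilon}=0$ for such $p$.

Choose a continuous $\epsilon(p)>0$ whose graph lies in this neighbourhood, and put $s'_p=s_{p,\epsilon(p)}$. By bootstrapping, $s'_p$ is smooth and depends continuously on $p$ in $C^\infty$. The required family is
$$g_{p,t}=e^{-t\eta_p}\,u_{\epsilon(p)}(T'_p,ts'_p)^{-1}\,e^{ts'_p}.\qquad∎$$

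### 3.3. Reducible solutions

Let $\mathcal Z=\{(E,T)\in\mathcal S:m(E)=T\}$. When $T$ is not central, $\mathcal Z$ may contain reducible points. Stability makes the equation controllable to second order at these points.

**Proposition 3.4.** *Each $(E_0,T_0)\in\mathcal Z$ has a neighbourhood $\mathcal U\subset\mathcal S$ and a number $t_0>0$ with the following property. On*
$$\Omega=\{(E,T,t)\in\mathcal U\times[0,t_0]:\|T-m(E)\|_\infty\le t^3\}$$
*there are continuous maps $\eta:\Omega\to i\mathcal H$ and $s:\Omega\to\mathcal H$, vanishing for $t=0$, such that $m(e^{-\eta}e^sE)=T$. Moreover $e^{-\eta}e^sE$ is irreducible for $t>0$.*

*Proof. Step 1: reduction to finite dimensions.* Let $\mathfrak k=B^2\cap\ker D_{E_0}$, and let $\Pi$ be the $L^2$ projection onto $\mathfrak k$. By (1.2), $L_{E_0}$ maps $B^2\cap\mathfrak k^\perp$ isomorphically onto $B^0\cap\mathfrak k^\perp$. For $E$ near $E_0$, the map
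$$(B^2\cap\mathfrak k^\perp)\times\mathfrak k\to B^0,\qquad(s,\xi)\mapsto m(e^sE)-m(E)+\xi$$
therefore has a local inverse $\zeta\mapsto(s_E(\zeta),\Phi_E(\zeta))$ on a fixed ball about $0$. Its derivatives up to order three are bounded and continuous in $(E,\zeta)$. We must solve
$$\Phi_E(\zeta)=0,\qquad\zeta=e^\eta Te^{-\eta}-m(E).$$
We have $\Phi_E(0)=0$ and $d\Phi_{E_0}(0)=\Pi$. We need two further facts.

(i) The components of $d\Phi_E(0)$ are pairings with smooth sections $\psi$, each of whose $C^k$ norms is locally bounded in $E$. Indeed, $\psi$ is bounded in the dual of $L^q$ and annihilates $L_E(B^2\cap\mathfrak k^\perp)$. So $L_E^*\psi$ lies in a bounded subset of the finite-dimensional space $\mathfrak k\oplus\mathbb R\,\mathrm{id}$, and elliptic regularity applies.

(ii) If $\zeta_j,\zeta_j'\to0$ weakly in $B^0$, then $d^2\Phi_{E_0}(0)(\zeta_j,\zeta'_j)\to0$. Indeed, the second derivative of $s\mapsto m(e^sE_0)$ at $0$, evaluated on $(\xi,\xi')$, has $L^q$ norm at most
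$$C\big(\|\xi\|_{C^1}\|\xi'\|_{W^{2,q}}+\|\xi'\|_{C^1}\|\xi\|_{W^{2,q}}\big).$$
Now use the formula for the second derivative of an inverse and the compactness of $W^{2,q}\subset C^1$.

*Step 2: the quadratic term.* For $x\in i\mathcal H$ put $Q(x)=\frac14\Pi[x,[x,T_0]]$. We claim that for each $0\ne\xi\in\mathfrak k$ there is an $x$, vanishing near the critical points of $f$, with $\int\langle Q(x),\xi\rangle>0$.

The sections $T_0$ and $\xi$ commute. In a common graded eigenbasis, with eigenvalues $\nu_a$ and $\lambda_a$ respectively,
$$\langle[x,[x,T_0]],\xi\rangle=-\sum_{a,b}|x_{ab}|^2(\nu_a-\nu_b)(\lambda_a-\lambda_b).$$
If this can be made positive at one point, it is positive on an open set for some smooth $x$, and a cut-off proves the claim. Otherwise $(\nu_a-\nu_b)(\lambda_a-\lambda_b)\ge0$ everywhere, for all $a,b$ at the same vertex. The top eigenbundle $S$ of $\xi$ then carries the largest eigenvalues of $T_0$ at each vertex. By (1.4), $\deg S=\kappa_{T_0}(S)$, contradicting stability. This proves the claim.

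By compactness of the unit sphere of $\mathfrak k$, there are such sections $x_1,\dots,x_l$ for which $0$ is interior to the convex hull of the $Q(x_j)$. Hence
$$\mathcal Q(c)=\sum_jc_j^2\,Q(x_j)$$
has a zero $c^0$ with all $c^0_j>0$, and $d\mathcal Q(c^0)$ is onto. Choose a small closed affine disc $K$ centred at $c^0$ and complementary to $\ker d\mathcal Q(c^0)$. Every map $K\to\mathfrak k$ which is $C^1$-close to $\mathcal Q|_K$ has exactly one zero, and this zero is nondegenerate. If $\mathfrak k=0$, take $l=0$.

*Step 3: choice of frequency and amplitude.* For $0<t<1$ and $c\in K$ put
$$N=-\log t,\qquad x=\sum_jc_j\cos(jNf)\,x_j,$$
$$\rho=\sum_j\big|d\Phi_E(0)\big(\cos(jNf)[x_j,T]\big)\big|,\qquad\delta=t+\rho^{1/2},\qquad\eta=\delta x .$$
By (i) and repeated integration by parts,
$$\delta\le C_kN^{-k}\quad\text{for every }k,\tag{3.3}$$
with $C_k$ locally bounded in $(E,T)$. On $\Omega$ we have $\|T-m(E)\|_\infty\le\delta^3$. So Taylor's formula gives, in $C^1(K)$,
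$$\delta^{-2}\Phi_E(\zeta)=\delta^{-1}d\Phi_E(0)[x,T]+\tfrac12d\Phi_E(0)[x,[x,T]]+\tfrac12d^2\Phi_E(0)\big([x,T],[x,T]\big)+O(\delta).$$

The first term is $O(\rho/\delta)=O(\delta)$. Let $(E,T,t)\to(E_0,T_0,0)$. The product $\cos(jNf)\cos(j'Nf)$ tends weakly to $\frac12$ if $j=j'$, and to $0$ otherwise. So the second term tends to $\mathcal Q(c)$. The third tends to $0$ by (ii). Both are quadratic polynomials in $c$, so the convergence holds in $C^1(K)$.

For small $\mathcal U$ and $t_0$, there is therefore a unique zero $c(E,T,t)\in K$. It is nondegenerate and continuous for $t>0$. It defines $\eta$ and $s=s_E(\zeta)$, with $m(e^sE)=e^\eta Te^{-\eta}$.

By (3.3), $\eta\to0$ in $C^\infty$ on approaching any point of $\Omega$ with $t=0$. Then $s\to0$ in $W^{2,q}$. Bootstrapping shows that $\eta$ and $s$, extended by zero, are continuous on $\Omega$ in $C^\infty$.

*Step 4: irreducibility.* Let $t>0$ and $E'=e^sE$. Nondegeneracy of the zero implies that the derivative of
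$$(s,c)\mapsto m(e^sE)-e^{\delta x}Te^{-\delta x}$$
maps onto $B^0$. Every element of its image has the form $L_{E'}\xi+[y,m(E')]$, with $y$ skew-Hermitian. By (1.2), such an element is orthogonal to $\ker D_{E'}$. Hence $B^2\cap\ker D_{E'}=0$. ∎

### 3.4. Proof of the Main Theorem

The set $\mathcal Z$ is closed in the metrizable space $\mathcal S$. Choose an ordered, locally finite family of continuous functions $\chi_j:\mathcal S\to[0,1]$ such that the interiors of the sets $\{\chi_j=1\}$ cover $\mathcal Z$. We may assume that each $\chi_j$ is supported in a neighbourhood given by Proposition 3.4, with maps $\eta_j,s_j$.

Given $p=(E,T)$, start from $E'=E$ and run twice through the indices with $\chi_j(p)>0$.

- In the first run, replace $E'$ by $e^{-\chi_j(p)\eta_j}e^{\chi_j(p)s_j}E'$, with $\eta_j,s_j$ evaluated at $\big(E',T,\|T-m(E')\|_\infty^{1/3}\big)$.
- In the second run, replace $E'$ by $e^{-\eta_j}e^{s_j}E'$, with $\eta_j,s_j$ evaluated at $\big(E',T,\chi_j(p)\operatorname{dist}(p,\mathcal Z)\big)$.

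A step of the first run leaves a solution unchanged, and produces a solution if $\chi_j(p)=1$. A step of the second run takes solutions to solutions, and its output is irreducible if $p\notin\mathcal Z$. All steps are trivial for $p\in\mathcal Z$.

By continuity and local finiteness, the procedure is defined and continuous on an open neighbourhood $\mathcal W$ of $\mathcal Z$. It yields $\gamma:\mathcal W\to\mathcal G^c$ with $\gamma=1$ on $\mathcal Z$ and $m(\gamma(p)E)=T$. For $p\notin\mathcal Z$, the solution $\gamma(p)E$ is irreducible.

Shrink $\mathcal W$ so that $\|\gamma-1\|_\infty<1$. Choose a continuous $\chi:\mathcal S\to[0,1]$, supported in $\mathcal W$ and equal to $1$ on a closed neighbourhood $\mathcal W'$ of $\mathcal Z$. Put $\gamma_{p,t}=1+t\chi(p)(\gamma(p)-1)$.

Apply Proposition 3.3 to the family $(\gamma_{p,1}E,T)$, with $Y=\mathcal S\setminus\mathcal Z$ and $Y_0=\mathcal W'\setminus\mathcal Z$. The resulting $g_{p,t}$ equals $1$ on $Y_0$, so it extends continuously by $1$ over $\mathcal Z$. Then $G(p,t)=g_{p,t}\gamma_{p,t}$ has the three required properties. ∎

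## 4. Spaces of solutions and dimensional reduction

### 4.1. The fibres of the moment map

Write $\operatorname{Sol}(E,T)=\{g\in\mathcal G^c:m(gE)=T\}$. Let $\mathcal H(E)$ be the set of $T$ for which $E$ is $T$-stable.

**Theorem 4.1.**

(a) *For $T\in\mathcal H(E)$, the set $\operatorname{Sol}(E,T)$ is a strong deformation retract of $\mathcal G^c$.*

(b) *Over $\mathcal H(E)$, the map $g\mapsto m(gE)$ is a Hurewicz fibration, fibre homotopy equivalent to the projection $\mathcal G^c\times\mathcal H(E)\to\mathcal H(E)$.*

(c) *Let $\mathcal Y\subset\mathcal N$ be a $\mathcal G^c$-invariant set in which every $T$-semistable point is $T$-stable. Then $\mathcal Y\cap m^{-1}(T)$ is a strong deformation retract of the $T$-stable part of $\mathcal Y$.*

*Proof.* The maps $(g,T)\mapsto(G(gE,T,t)g,T)$ form a fibrewise strong deformation retraction of $\mathcal G^c\times\mathcal H(E)$ onto $\{(g,T):m(gE)=T\}$. A fibrewise retract of a fibration is a fibration. This proves (a) and (b). For (c), use $E\mapsto G(E,T,t)E$ and Proposition 1.2. ∎

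If $E$ is a slope-stable bundle, $\mathcal H(E)$ is the entire hyperplane $\int\operatorname{tr}T=\deg E$. So mean curvature is a fibration of $\mathcal G^c$ over this hyperplane.

Applying (a) to each summand gives the converse of Proposition 1.2: an orbit meets $m^{-1}(T)$ exactly when it contains an orthogonal sum of the kind described there. We call such objects $T$-polystable. For constant scalars $T_v=\tau_v$ this is the correspondence of [2] and [3]. In that case $g\star T=T$, and Theorem 2.3 also gives the uniqueness of the metric on a stable object, up to scale.

**Remark 4.2.** Part (a) fails for polystable objects. Take $E=\mathcal O(1)\oplus\mathcal O$ on $\mathbb P^1$ with the standard metrics, and $T=m(E)$. By (1.4), every solution $g$ preserves the subbundle $\mathcal O(1)$. So for fixed $z$, the map $g\mapsto g(z)\mathcal O(1)_z\in\mathbb P(V_z)$ is constant on $\operatorname{Sol}(E,T)$.

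This map is not null-homotopic on $\mathcal G^c$. The cokernel of the evaluation $\pi_3(\mathcal G^c)\to\pi_3(GL_2)=\mathbb Z$ embeds in $\pi_4(GL_2)=\mathbb Z/2$, and $\pi_3(GL_2)\to\pi_3(\mathbb P^1)$ is an isomorphism. We do not determine the homotopy type of $\operatorname{Sol}(E,T)$ for general strictly polystable objects.

### 4.2. Limits of solutions

Say that $m(E)$ is *majorized* by $T$ if, at every point and vertex, $m(E)_v$ lies in the convex hull of the unitary conjugacy class of $T_v$.

**Theorem 4.3.** *Let $E$ be irreducible. There are $g_j\in\operatorname{Sol}(E,T)$ with $g_j^*g_j\to1$ in $C^1$ if and only if $m(E)$ is majorized by $T$.*

The reference metric is arbitrary. So for an indecomposable object, this identifies all smooth metrics in the $C^1$ closure of the solution metrics.

*Proof.* Suppose that such $g_j$ exist, and write $g_j^*g_j=e^{2s_j}$. Then $m(e^{s_j}E)$ is pointwise conjugate to $T$. By Lemma 1.3(b) it converges weakly in $L^q$ to $m(E)$. Majorization by $T$ is a closed convex condition, so it passes to the limit.

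Conversely, assume majorization. We first construct unitary $\gamma_j\in\mathcal G^c$ with $T_j=\gamma_jT\gamma_j^{-1}\to m(E)$ weakly in $L^2$. Cover $X$, up to a null set, by finitely many disjoint open sets of diameter less than $1/j$, subordinate to a fixed finite family of unitary trivializations. In each of them choose a point $z$ and write
$$m(E)(z)=\sum_kt_k\,e^{x_k}T(z)e^{-x_k}$$
as a convex combination, with $x_k$ graded and skew-Hermitian. Divide the set into disjoint open pieces with volume fractions $t_k$. On the $k$th piece put $\gamma_j=e^{\chi_kx_k}$, where $\chi_k$ is a compactly supported cut-off equal to $1$ outside a fraction $1/j$ of the piece. The averages of $T_j-m(E)$ over the small sets tend to zero, which gives the weak convergence.

Since $\operatorname{tr}T_j=\operatorname{tr}m(E)$, inequality (1.1) and Rellich's theorem give numbers $\epsilon_j\to0$ with
$$\Big|\int\langle T_j-m(E),\xi\rangle\Big|\le\epsilon_j\|D\xi\|_2$$
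for all graded Hermitian $\xi\in W^{1,2}$. For a proper subobject $S$ it follows that
$$\int w(T_j,S)-\deg S\ge\|D\pi\|_2^2-\epsilon_j\|D\pi\|_2 .$$
By (1.1), $\|D\pi\|_2$ has a positive lower bound. So $(E,T_j)$ is flag-stable for large $j$.

Let $s_j$ be the solution given by Theorem 2.3, and put $\zeta_j=s_j/\max(1,\|s_j\|_\infty)$. By (1.3) and Lemma 2.1(a),
$$C^{-1}\|D\zeta_j\|_2^2\le\int\langle T_j-m(E),\zeta_j\rangle\le\epsilon_j\|D\zeta_j\|_2 .$$
Thus $\zeta_j\to0$ in $L^2$. Lemma 1.3(a) now bounds $\|s_j\|_\infty$, so $s_j\to0$ in $L^2$. By Lemma 1.3(b), $s_j\to0$ in $C^1$.

As in Proposition 3.3, for small $\epsilon>0$ there is a smooth solution $s'_j$ of $m(e^sE)=R_\epsilon(T_j,s)$ within $1/j$ of $s_j$ in $C^1$. Take $g_j=\gamma_j^{-1}u_\epsilon(T_j,s_j')^{-1}e^{s'_j}$. ∎

### 4.3. Connections with prescribed curvature

Let $X$ be a Riemann surface of genus $\mathsf g\ge2$, and let $V$ be a Hermitian bundle of rank $r$ and Chern number $d$. For the quiver with one vertex, no arrows and $\sigma=1$, the space $\mathcal N$ is the affine space of unitary connections. The fibre $m^{-1}(T)$ consists of those with curvature $-iT\omega$.

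Assume that $\int\operatorname{tr}T=2\pi d$. Let $2\pi a_j$ be the integral of the sum of the $j$ largest eigenvalues of $T$.

**Corollary 4.4.** *Suppose that $a_j\notin\mathbb Z$ for $0<j<r$. Then $m^{-1}(T)$ is a strong deformation retract of the union of the Harder–Narasimhan strata whose polygons lie below the polygon through the points $(j,a_j)$.*

*If $r=2$ and $c=2\lceil a_1\rceil-d+\mathsf g-1$, then $m^{-1}(T)$ is $(2c-2)$-connected and $\pi_{2c-1}(m^{-1}(T))\cong\mathbb Z$.*

*Proof.* The first statement follows from Theorem 4.1(c) and the concavity of $j\mapsto a_j$.

In rank two, the structures whose maximal line subbundle has Chern number $k>d/2$ form a connected complex submanifold $\mathcal N_k$ of codimension $2k-d+\mathsf g-1$. Its closure lies in $\bigcup_{k'\ge k}\mathcal N_{k'}$ ([4], [8]). The stable locus $U$ is the complement of the strata with $k\ge\lceil a_1\rceil$.

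By transversality, $U$ is $(2c-2)$-connected and $U'=U\cup\mathcal N_{\lceil a_1\rceil}$ is $(2c+2)$-connected. The Hurewicz and Thom isomorphisms give $\pi_{2c-1}(U)\cong H_{2c}(U',U)\cong\mathbb Z$. ∎

In particular, in rank two the homotopy type of the fibre changes each time $a_1$ crosses an integer.

### 4.4. Equivariant bundles on $X\times\mathbb P^1$

Let $X$ be Kähler, and let $\widetilde V=\bigoplus_kV_k\boxtimes\mathcal O(2k)$. By [2], the $SU(2)$-invariant holomorphic structures on $\widetilde V$ correspond to chains on the $V_k$, and the invariant complex gauge group is $\mathcal G^c$. The mean curvature is $\bigoplus_k\big(m(E)_k+2k\mu\big)$, where $\mu$ is the constant mean curvature of $\mathcal O(1)$.

An invariant Hermitian endomorphism of $\widetilde V$ can be written $\widetilde T=\bigoplus(T_k+2k\mu)$. Theorem 4.1(a) therefore gives the following.

**Corollary 4.5.** *If the chain of an equivariant bundle is $T$-stable, the invariant gauge transformations solving $i\Lambda F=\widetilde T$ form a strong deformation retract of the invariant complex gauge group.*

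At non-central values the symmetry can be broken. The chain $\mathcal O\xrightarrow{\,1\,}\mathcal O$ corresponds to the pull-back of $\mathcal O(1)^{\oplus2}$. Take $\widetilde T=\operatorname{diag}(\tau,2\mu-\tau)$ with $\tau\le0$. The bundle is $\widetilde T$-stable, so its space of solutions has the homotopy type of the full gauge group of $\widetilde V$. No solution is invariant, because integrating $i\Lambda F_0+|\phi_1|^2=\tau$ over $X$ would give $\tau>0$.
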